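\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[numbers]{natbib}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ka}{k_a}
\newcommand{\kp}{k_p}
\newcommand{\hR}{\widehat{R}}
\newcommand{\wpref}{\succcurlyeq}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\load}{load}

\title{Group Fairness in Peer Review with Co-Authors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reviewing assignment is in the core if no community can make all of its members better off by leaving the conference and reviewing its own papers. Aziz, Micha, and Shah proved that, under a cap on the number of papers per author, such an assignment exists and can be found in $O(n^3)$ time when every paper has a single author. They named single authorship as a key limitation of their result.

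We remove this restriction from the existence theorem. Under the same cap, the core is nonempty whenever a valid assignment exists, for every pattern of co-authorship, and even if co-authors disagree about reviewers. The guarantee is exact and needs no additional reviewers. Its proof uses a fixed point. We also give an $O(n^2)$ algorithm that covers all single-author instances and all co-authored instances with a few reviewers to spare.
\end{abstract}

\section{Introduction}

A large conference serves many research communities with one pool of reviewers. The assignment of papers to reviewers is usually chosen to optimize a global objective, and this can leave a community with worse reviews than its members could have given each other. Such a community has been treated unfairly, and it has a reason to leave.

\citet{AMS} proposed to rule this out by requiring the assignment to lie in the \emph{core}. In their model there are $n$ agents who both submit and review. Each paper needs $\kp$ reviews, each agent writes at most $\ka$ reviews, and each agent submits at most $\lfloor \ka/\kp\rfloor$ papers. Their main theorem states that, under two mild axioms on preferences, an algorithm called CoBRA finds an assignment in the core in $O(n^3)$ time.

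The theorem assumes that every paper has exactly one author. Co-authorship changes the problem in three ways. One paper now matters to several agents, who may want different reviewers for it. All of these agents are barred from reviewing it. Finally, their other papers compete with it for the same reviewers. The second point is already dangerous: a single conflict of interest between two authors can make the core empty (Proposition~\ref{prop:limits}). In this work, we ask whether the core survives co-authorship, and we show that it does.

\subsection{Our Contribution}

We extend the model of \citet{AMS} by giving each paper an arbitrary nonempty set of authors, each of whom has her own ranking of its potential reviewers. We keep their cap and their two axioms.

In Section~\ref{sec:existence}, we prove that the core is nonempty as soon as every paper has at least $\kp$ non-authors (Theorem~\ref{thm:main}). This condition is necessary for any valid assignment to exist. There is no bound on the number of authors per paper, and no spare reviewing capacity is assumed.

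In Section~\ref{sec:algorithm}, we give an algorithm that runs in $O(n^2)$ time, treating $\ka$ as a constant as \citet{AMS} do (Theorem~\ref{thm:alg}). This is linear in the size of the input when every agent submits. The algorithm succeeds on all single-author instances, so it improves on their theorem in its original setting. If papers have up to $a$ authors, it succeeds whenever the total demand for reviews is within the capacity of $n-(a+\kp-1)$ reviewers. For the remaining co-authored instances, we prove existence but do not have a polynomial-time algorithm.

In Section~\ref{sec:discussion}, we show that Theorem~\ref{thm:main} fails if the cap is dropped, if a joint paper is charged fractionally to its authors, or if conflicts of interest other than authorship are allowed.

\subsection{Related Work}

The closest work is that of \citet{AMS}, and to our knowledge theirs is the strongest earlier guarantee for the core in peer review. We take from it the model, the axioms, the padding with dummy papers, and the use of the last $\kp+1$ agents to complete a single-author assignment. Other assignment methods maximize total similarity~\cite{CZ} or protect individual papers~\cite{KSM,SSS,PZ}, and do not consider deviations by groups. \citet{Shah} studies how submission quotas should treat co-authors. In his terminology our cap is a fixed quota, and one of our counterexamples concerns the per-capita quota.

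Our problem is also an exchange problem. Gale's Top Trading Cycles (TTC) algorithm finds a core allocation in the housing market of \citet{SS}, because the member of a coalition who leaves the market first cannot gain by deviating. We use this argument, as do \citet{AMS}. The first phase of our algorithm is a multi-unit version of TTC, close to theirs and to the circulation rule of \citet{BKP}. With several goods per agent, the core can be empty in general~\cite{KQW}. \citet{KU} study markets in which nobody may keep her own object, with a focus on incentives.

The existence proof adjusts prices to excess demand in the classical manner~\cite{AD} and then passes from a fractional solution to an integral one. Rounding a fractional fixed point is a known route to stability~\cite{NV,CN}, where it generally requires changing capacities or adding supply. Our new ingredients are a reciprocity rule for papers that run out of reviewers and a counting argument based on it. Together they make the rounding free of loss.

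\section{Model}

There is a set of agents $N=[n]$ and a nonempty set $P$ of $m$ submissions. Submission $p$ has a nonempty set of authors $A(p)\subseteq N$, and $P_i=\{p: i\in A(p)\}$ is the set of submissions of agent $i$. We write $k=\kp$, $M=\lfloor \ka/\kp\rfloor$, and $x^+=\max\{x,0\}$.

\medskip\noindent\textbf{Assignment.}
An assignment $R$ gives each submission $p$ a set of reviewers $R_p\subseteq N$. It is \emph{valid} if
\begin{itemize}[noitemsep,topsep=2pt]
\item $|R_p|=k$ and $R_p\cap A(p)=\emptyset$ for every $p$, and
\item every agent belongs to at most $\ka$ of the sets $R_p$.
\end{itemize}
Our results use two conditions:
\begin{align}
|P_i|&\le M &&\text{for every } i\in N, \label{eq:cap}\\
|N\setminus A(p)|&\ge k &&\text{for every } p\in P. \label{eq:enough}
\end{align}
The first is the cap of \citet{AMS}. The second holds whenever a valid assignment exists.

\medskip\noindent\textbf{Preferences.}
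For each $p\in P_i$, agent $i$ has a strict ranking $\sigma_{i,p}$ of $N\setminus A(p)$. She also has a preference $\wpref_{i,p}$ over the $k$-subsets of $N\setminus A(p)$, which is reflexive and transitive and has strict part $\succ_{i,p}$.\footnote{\citet{AMS} do not spell out transitivity. We use it for Theorem~\ref{thm:main} but not for Theorem~\ref{thm:alg}, so the latter covers their setting under either reading.}

Fix a ranking and two $k$-sets $S$ and $S'$. We say that $S$ \emph{beats} $S'$ if every member of $S\setminus S'$ is ranked above every member of $S'\setminus S$. We say that $S$ \emph{dominates} $S'$ if every prefix of the ranking contains at least as many members of $S$ as of $S'$. Equivalently, for each $t\le k$, the $t$-th best member of $S$ is at least as good as the $t$-th best member of $S'$. If $S$ beats $S'$, then $S$ dominates $S'$.

\begin{definition}[Order Separability]
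If $S\ne S'$ and $S$ beats $S'$ under $\sigma_{i,p}$, then $S\succ_{i,p}S'$.
\end{definition}

A \emph{deviation} consists of a nonempty coalition $N'\subseteq N$, a set $P'$ of submissions whose authors all lie in $N'$, and a valid assignment $\hR$ of $P'$ to reviewers in $N'$. Each $i\in N'$ compares $\hR$ with the current assignment $R$ by a preference $\wpref_i$, with strict part $\succ_i$.

\begin{definition}[Consistency]
If $R_p\wpref_{i,p}\hR_p$ for every $p\in P_i\cap P'$, then $R\wpref_i\hR$.
\end{definition}

\noindent\textbf{Core.}
We look for an assignment that no coalition wants to abandon.

\begin{definition}[Core]
A valid assignment $R$ is in the core if no deviation $(N',P',\hR)$ satisfies $\hR\succ_i R$ for all $i\in N'$.
\end{definition}

When every submission has one author, these are the definitions of \citet{AMS}.

\section{Reciprocal Equilibria: A Construction of Core Assignments}\label{sec:existence}

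In this section, we prove that the core is nonempty under conditions \eqref{eq:cap} and \eqref{eq:enough}.

\medskip\noindent\textbf{Techniques and key challenges:}
We look for an order of the agents in which each agent's submissions receive reviewers at least as good as any that the later agents could supply. The earliest member of a coalition then has nothing to gain. TTC produces such an order, but it may strand some submissions of the last agents without enough reviewers. One would like to complete them with reviewers taken from the agents just before, whose submissions are in turn passed to the agents at the end.

With co-authors, the end of the order may be occupied by a large team, none of whose members can review the stranded submission. The submissions just before the team may already be reviewed in part by its members. They then have few reviewers to give up, and the stranded submission may already have those few.

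We therefore choose the order by a fixed-point argument with one extra rule. If a team member reviews a fraction of an outsider's submissions, then her stranded submissions receive the same fraction of a review from that outsider. An agent near the end thus helps a stranded submission either by reviewing it or by giving up reviewers of her own.

\subsection{Description of the Construction}

We first add single-author dummy submissions, with arbitrary rankings, until $|P_i|=M$ for every $i$. This preserves \eqref{eq:enough}, since $n\ge k+1$. In this section and in the appendix, $P$ includes the dummies.

\medskip\noindent\textbf{Safe sets.}
Fix a linear order of $N$, and let $L_i$ be the set of agents after $i$. The \emph{leader} $f(p)$ of a submission $p$ is its earliest author. Put
\[
T_p=L_{f(p)}\setminus A(p).
\]
We call $p$ \emph{exempt} if $|T_p|<k$. Otherwise, let $\tau_p$ consist of the $k$ best members of $T_p$ under $\sigma_{f(p),p}$. A $k$-set $S\subseteq N\setminus A(p)$ is \emph{safe} for $p$ if $p$ is exempt or $S$ dominates $\tau_p$ under $\sigma_{f(p),p}$.

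\medskip\noindent\textbf{Heights and views.}
Each agent $i$ has a \emph{height} $h_i\in[0,n]$, which acts as her price. A set $V\subseteq N$ is a \emph{view} of $i$ if
\[
\{j: h_j<h_i+1\}\subseteq V\subseteq\{j: h_j\le h_i+1\}.
\]
Each agent $i$ also has a probability distribution $\lambda_i$ over subsets of $N$. In equilibrium it will be supported on her views.

A \emph{request} is a pair $(i,p)$ with $p\in P_i$. Thus every agent makes $M$ requests, and a joint submission is requested once by each of its authors. Given $V\subseteq N$, request $(i,p)$ \emph{selects} the set $B_{i,p}(V)$ of the $k$ best members of $V\setminus A(p)$ under $\sigma_{i,p}$. If $V\setminus A(p)$ has fewer than $k$ members, it selects all of them.

\medskip\noindent\textbf{Reciprocity.}
For agents $\ell$ and $u$, let
\[
\mu_{\ell u}=|P_\ell\setminus P_u|=|P_u\setminus P_\ell|.
\]
The two sizes agree because $|P_\ell|=|P_u|$. If $\mu_{\ell u}=0$, let $y_{u\ell}=0$. Otherwise, let
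\begin{equation}\label{eq:y}
y_{u\ell}=\frac{1}{\mu_{\ell u}}\sum_{p\in P_\ell\setminus P_u}\ \Pr_{V\sim\lambda_\ell}\big[u\in B_{\ell,p}(V)\big]\in[0,1].
\end{equation}
This is the fraction of $\ell$'s requests that select $u$, among those that $u$ is allowed to review.

\medskip\noindent\textbf{Demands.}
Given $V$, request $(u,q)$ distributes a total weight of $k$ over the agents. With $B=B_{u,q}(V)$, its \emph{demand} $z^V_{u,q}\in\mathbb{R}_{\ge0}^N$ is defined as follows.
\begin{enumerate}[label=(D\arabic*),noitemsep,topsep=2pt]
\item Every member of $B$ gets weight $1$.
\item If $|B|<k$, every $\ell\notin V\cup A(q)$ gets weight $\theta\, y_{u\ell}$, where
\[
\theta=\frac{k-|B|}{\max\big\{k-|B|,\ \sum_{\ell\notin V\cup A(q)}y_{u\ell}\big\}}.
\]
\item The remaining weight goes to $u$ herself.
\end{enumerate}
The weight in (D3) is not a review. It reserves some of $u$'s capacity for later use, and it is positive only if $|B|<k$ and $\theta=1$. Let
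\[
z_{u,q}=\E_{V\sim\lambda_u}\big[z^V_{u,q}\big]
\qquad\text{and}\qquad
\load(j)=\sum_{u\in N}\sum_{q\in P_u}z_{u,q}(j).
\]

\begin{definition}[Reciprocal Equilibrium]
A pair $(h,\lambda)$ is a reciprocal equilibrium if each $\lambda_i$ is supported on the views of $i$, and $\load(j)\le kM$ for every $j\in N$.
\end{definition}

The construction takes a reciprocal equilibrium and orders the agents from highest to lowest, breaking ties arbitrarily. It then gives every submission a safe set, using each agent at most $kM$ times.

\subsection{The Construction on a Toy Example}

Let $n=6$ and $\kp=\ka=2$, so $M=1$. Each agent $i\le4$ is the sole author of $p_i$, and agents $5$ and $6$ are the authors of $q$. The two best reviewers for $p_1,p_2,p_3,p_4$ are $\{2,3\}$, $\{1,3\}$, $\{1,4\}$, and $\{2,5\}$, respectively.

Take $h=(2,2,2,2,0,0)$. Agents $1$ to $4$ have the view $N$ and select their two best reviewers. Agents $5$ and $6$ have the view $\{5,6\}$ and select nobody. Since $p_4$ selects agent $5$, we have $y_{54}=1$. So request $(5,q)$ puts weight $1$ on agent $4$ and weight $1$ on agent $5$, while request $(6,q)$ puts weight $2$ on agent $6$. Every load is $2$, so this is a reciprocal equilibrium.

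In the order $1,\dots,6$, submission $q$ is exempt and $\{5,6\}$ is safe for $p_4$. We give $p_1,p_2,p_3$ their selections, give $p_4$ the set $\{5,6\}$, and give $q$ the set $\{2,4\}$. Here $q$ obtains agent $4$ by reciprocity and inherits agent $2$ from $p_4$.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Suppose that every agent is an author of at most $\lfloor\ka/\kp\rfloor$ submissions and that every submission has at least $\kp$ non-authors. Then there is a valid assignment, depending only on the rankings, that is in the core for all order separable and consistent preferences. In particular, under the cap, the core is nonempty if and only if a valid assignment exists.
\end{theorem}

The proof uses four lemmas. The first three produce a valid assignment of safe sets, and their proofs are in the appendix.

\begin{lemma}\label{lem:eq}
A reciprocal equilibrium exists.
\end{lemma}

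\begin{lemma}\label{lem:cut}
Order the agents by non-increasing height in a reciprocal equilibrium. For $X\subseteq N$, let $\rho_p(X)$ be the minimum of $|S\cap X|$ over the safe sets $S$ of $p$. Then $\sum_{p\in P}\rho_p(X)\le kM|X|$.
\end{lemma}

\begin{lemma}\label{lem:hall}
Let $c$ be a positive integer. For each $p\in P$, let $\mathcal{B}_p$ be the family of bases of a rank-$k$ matroid on $N$, and put $\rho_p(X)=\min_{S\in\mathcal{B}_p}|S\cap X|$. If $\sum_{p}\rho_p(X)\le c|X|$ for all $X\subseteq N$, then there are sets $R_p\in\mathcal{B}_p$ such that every agent lies in at most $c$ of them.
\end{lemma}

The fourth lemma shows that safe sets prevent deviations.

\begin{lemma}\label{lem:core}
Fix any order of the agents. If $R$ is valid and $R_p$ is safe for every $p$, then $R$ is in the core.
\end{lemma}

\begin{proof}
We first show that if $S$ dominates $S'$ under $\sigma_{i,p}$, then $S\wpref_{i,p}S'$. Deleting the common members preserves the inequalities between prefix counts. Hence the $t$-th best member of $S\setminus S'$ is ranked above the $t$-th best member of $S'\setminus S$, for every $t$. Starting from $S'$, exchange these pairs one at a time. Each exchange is an improvement by order separability, so $S\wpref_{i,p}S'$ by transitivity.

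Now let $(N',P',\hR)$ be a deviation, and let $i$ be the earliest member of $N'$. Take any $p\in P_i\cap P'$. Since $A(p)\subseteq N'$, agent $i$ is the leader of $p$, and $\hR_p\subseteq N'\setminus A(p)\subseteq T_p$. Thus $p$ is not exempt. The set $R_p$ dominates $\tau_p$, which dominates $\hR_p$, so $R_p\wpref_{i,p}\hR_p$. Consistency gives $R\wpref_i\hR$, and $i$ does not strictly gain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an equilibrium from Lemma~\ref{lem:eq} and order the agents by non-increasing height. If $p$ is exempt, its safe sets are the $k$-subsets of $N\setminus A(p)$, which are the bases of a rank-$k$ matroid by \eqref{eq:enough}. Otherwise, let $I_t$ be the prefix of $\sigma_{f(p),p}$ that ends at the $t$-th best member of $\tau_p$. The safe sets are then exactly the transversals of $(I_1,\dots,I_k)$, so they are the bases of a transversal matroid of rank $k$.

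By Lemmas~\ref{lem:cut} and~\ref{lem:hall}, every submission can be given a safe set so that each agent is used at most $kM\le\ka$ times. Delete the dummy submissions. The result is valid, and it is in the core by Lemma~\ref{lem:core}.
\end{proof}

\begin{remark}
The proof never uses the load limit inside the deviating coalition. Also, suppose that co-authors share one ranking for each joint submission, as they do when rankings come from similarity scores. Then the theorem holds even if a coalition may take any submission that has \emph{at least one} author in it. Indeed, if $i$ is the earliest member of $N'$ and $p\in P_i$, then $f(p)$ is no later than $i$, so we still have $N'\setminus A(p)\subseteq T_p$.
\end{remark}

\section{Trade-and-Complete: A Quadratic-Time Algorithm}\label{sec:algorithm}

The fixed point is needed only to choose the order. We now show that a TTC order suffices when there are no co-authors, or when there is a little spare capacity.

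\subsection{Description of Trade-and-Complete}

The algorithm is presented as Algorithm~\ref{alg:tac}. In Phase~1, each agent spends $k$ consecutive \emph{turns} on each of her $M$ requests. She is \emph{open} while she has turns left. An open agent $i$ whose current request is $(i,p)$ \emph{points} to the best open agent outside $A(p)\cup D_{i,p}$ under $\sigma_{i,p}$, where $D_{i,p}$ is the set collected so far. If there is no such agent, she points to herself. Every open agent points to an open agent, so there is always a cycle, possibly a loop.

In Phase~2, we write $D_p=D_{f(p),p}$ for the set collected by the leader. A $k$-set $S\subseteq N\setminus A(p)$ is \emph{admissible} for $p$ if one of the following holds:
\begin{itemize}[noitemsep,topsep=2pt]
\item $|T_p|>k$ and $S=D_p$;
\item $|T_p|=k$ and $D_p\cap T_p\subseteq S\subseteq D_p\cup T_p$;
\item $|T_p|<k$.
\end{itemize}

\begin{algorithm}[t]
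\KwIn{$N$, $P$, the author sets, the rankings, $\ka$, $\kp$}
\KwOut{$R$}
\tcp{Phase 1}
Add dummy submissions until every agent has $M$, and set every $D_{i,p}\gets\emptyset$\;
\While{some agent is open}{
  Find a cycle of pointers\;
  Each agent $i$ on the cycle adds the agent she points to, unless it is $i$, to her current set $D_{i,p}$, and spends one turn\;
}
Order the agents by the time at which they run out of turns, breaking ties arbitrarily\;
\tcp{Phase 2}
Delete the dummy submissions\;
By a maximum flow, find admissible sets $R_p$ that use each agent at most $\ka$ times\;
\caption{Trade-and-Complete}\label{alg:tac}
\end{algorithm}

\subsection{Guarantee}

\begin{theorem}\label{thm:alg}
Assume \eqref{eq:cap} and \eqref{eq:enough}, and let $a=\max_p|A(p)|$. Suppose that
\[
a=1\qquad\text{or}\qquad \kp\, m\le(n-a-\kp+1)\,\ka ,
\]
where $m$ is the number of real submissions. Then Trade-and-Complete returns an assignment that is in the core for all order separable and consistent preferences. For constant $\ka$, it runs in $O(n^2)$ time.
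\end{theorem}

\begin{proof}
An agent is added to a set only when she lies on the chosen cycle, at most once per cycle, and she then spends a turn. So each agent lies in at most $kM$ of the sets $D_{i,p}$.

Every member of $T_p$ is open during all turns of $f(p)$. Hence
\begin{equation}\label{eq:ttc}
\text{$\sigma_{f(p),p}$ ranks every member of $D_p$ above every member of $T_p\setminus D_p$.}
\end{equation}
Moreover, if $f(p)$ ever points to herself on this request, then $T_p\subseteq D_p$ and $|D_p|<k$. So whenever $|T_p|\ge k$, we have $|D_p|=k$, and $D_p$ is admissible.

By \eqref{eq:ttc}, an admissible set beats every $k$-subset of $T_p$. This is immediate if $|T_p|>k$. If $|T_p|=k$, it follows from $S\setminus T_p\subseteq D_p$ and $T_p\setminus S\subseteq T_p\setminus D_p$. The second paragraph of the proof of Lemma~\ref{lem:core} therefore applies, with $R_p\wpref_{i,p}\hR_p$ following directly from order separability and reflexivity. It remains to show that Phase~2 has a solution.

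\medskip\noindent\textbf{Case I: $km\le(n-a-k+1)\ka$.}
Give $D_p$ to each non-exempt real submission, and fill the exempt ones one reviewer at a time. If $q$ still lacks a reviewer, at least $n-a-k+1$ agents are neither authors nor reviewers of $q$. Fewer than $km$ reviews have been assigned, so one of these agents has fewer than $\ka$, and we add her.

\medskip\noindent\textbf{Case II: $a=1$.}
We keep the dummies and apply Lemma~\ref{lem:hall} with $c=kM$. The admissible sets of a submission are the $k$-sets lying between two fixed sets, so they are the bases of a matroid. Let $W$ be the set of the last $k$ agents, and let $w$ be the agent just before them. The exempt submissions are those of $W$, and $W$ is admissible for every submission of $w$.

Fix $X\subseteq N$, and put $Y=N\setminus X$, $s=|Y|$, and $t=|W\cap Y|$. If $s>k$, every exempt submission has an admissible set inside $Y$, and the other submissions can use $D_p$. Hence $\sum_p\rho_p(X)\le kM|X|$.

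If $s\le k$, then $\rho_p(X)$ is at most
\begin{itemize}[noitemsep,topsep=2pt]
\item $k$ for a submission of one of the first $n-k-1$ agents;
\item $k-t$ for a submission of $w$;
\item $k-s+1$ for a submission of an agent in $W\cap Y$;
\item $k-s$ for a submission of an agent in $W\cap X$.
\end{itemize}
Summing these bounds gives
\[
\sum_p\rho_p(X)\le M\big[(n-k-1)k+(k-t)+t(k-s+1)+(k-t)(k-s)\big]=kM(n-s)=kM|X|.
\]

Finally, we bound the running time. In Phase~1, we follow pointers while keeping the current path on a stack, and after removing a cycle we resume from the rest of the path. Each push is charged to the turn spent when that agent is popped, and there are $nkM$ turns. Each request scans its ranking once, since an agent who is skipped never becomes eligible for it again. So Phase~1 takes $O(n^2)$ time, as does computing the sets $T_p$.

A submission with $|T_p|\le k$ has an author among the last $k+1$ agents, so there are at most $(k+1)M$ of them. All other submissions have only one admissible set. After assigning the mandatory reviewers, Phase~2 is a bipartite flow problem with $O(kMn)$ edges and flow value at most $k(k+1)M$. Augmenting paths solve it in $O(n)$ time.
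\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that co-authorship is no obstacle to the existence of a core assignment. The remaining hypotheses of Theorem~\ref{thm:main} cannot simply be discarded.

\begin{proposition}\label{prop:limits}
Under each of the following changes, there is an instance with $\kp=1$ that has a valid assignment and an empty core:
\begin{enumerate}[label=(\alph*),noitemsep,topsep=2pt]
\item the cap is dropped;
\item a submission $p$ counts as $1/|A(p)|$ toward the cap of each of its authors;
\item one pair of agents has a conflict of interest and may not review each other.
\end{enumerate}
\end{proposition}

\begin{proof}
In each instance, agents $1$ and $2$ have one single-author submission each, rank each other first, and compare assignments by the reviewer they receive. For (a), let $\ka=2$ and add a third agent with four submissions. For (b), let $\ka=1$ and add two agents with two joint submissions. For (c), let $\ka=1$ and add two conflicted agents with one submission each.

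In every case, the added submissions can be reviewed only by agents $1$ and $2$, and they use all of their capacity. Valid assignments exist, and each of them sends the submissions of $1$ and $2$ to the added agents. Then $1$ and $2$ both gain by reviewing each other.
\end{proof}

The main question left open is computational. We do not know whether the assignment of Theorem~\ref{thm:main} can be found in polynomial time when there are co-authors and the conference is within $a+\kp-1$ reviewers of full capacity. Since a suitable order can be turned into an assignment by matroid intersection, the difficulty lies entirely in finding the order.

Two limitations of \citet{AMS} also remain. The cap is small for realistic values of $\ka$ and $\kp$, and Proposition~\ref{prop:limits} shows that relaxing it calls for further assumptions or a weaker notion of the core. We also give no guarantee on welfare, and we have not evaluated the algorithm on conference data.

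\appendix
\section*{\centering Appendix}

\section{Proof of Lemma~\ref{lem:eq}}

We use Kakutani's theorem~\cite{Kak}: a correspondence from a nonempty compact convex subset of a Euclidean space to itself has a fixed point if its graph is closed and its values are nonempty and convex.

Let $K$ be the set of all pairs $(h,\lambda)$, where $h\in[0,n]^N$ and each $\lambda_i$ is a distribution over subsets of $N$. Map $(h,\lambda)$ to the set of pairs $(h',\lambda')$ such that each $\lambda'_i$ is supported on the views of $i$ under $h$, and
\[
h'_j=\min\big\{n,\ (h_j+\load(j)-kM)^+\big\}\qquad\text{for all } j\in N,
\]
where the loads are computed from $\lambda$.

Every agent has a view, so the values are nonempty, and they are convex. The loads are continuous in $\lambda$, because $y$ is linear in $\lambda$ and the denominator in (D2) is at least $1$. A set $V$ is a view of $i$ exactly when $h_j\le h_i+1$ for all $j\in V$ and $h_j\ge h_i+1$ for all $j\notin V$. This is a closed condition on $h$, so the graph is closed.

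Let $(h,\lambda)$ be a fixed point. Each $\lambda_i$ is supported on views, and
\[
h_j<n\ \Longrightarrow\ \load(j)\le kM,
\qquad\qquad
h_j>0\ \Longrightarrow\ \load(j)\ge kM.
\]
Suppose that $\load(j^*)>kM$ for some $j^*$, so that $h_{j^*}=n$. Start with $Z=\{j^*\}$. While some agent outside $Z$ has height at least $\min_{j\in Z}h_j-1$, add her to $Z$. Each of the at most $n-1$ additions lowers the minimum by at most $1$, so every member of $Z$ has height at least $1$. Hence
\begin{equation}\label{eq:over}
\sum_{j\in Z}\load(j)>kM|Z|.
\end{equation}

Put $\Gamma=\sum_{\ell\in Z}\sum_{u\notin Z}\mu_{\ell u}\,y_{u\ell}$. The requests of agents in $Z$ have total weight $kM|Z|$. By (D1) and \eqref{eq:y}, they put weight at least $\Gamma$ outside $Z$.

Now take $u\notin Z$ and $\ell\in Z$. By the construction of $Z$, we have $h_\ell>h_u+1$, so $\ell$ lies in no view of $u$. A request $(u,q)$ can therefore put weight on $\ell$ only through (D2). That weight is at most $y_{u\ell}$, and it is zero unless $q$ is one of the $\mu_{\ell u}$ members of $P_u\setminus P_\ell$. So the requests of agents outside $Z$ put weight at most $\Gamma$ inside $Z$.

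The total load of $Z$ is thus at most $(kM|Z|-\Gamma)+\Gamma$, which contradicts \eqref{eq:over}. \qed

\section{Proof of Lemma~\ref{lem:cut}}

Fix $X\subseteq N$ and let $Y=N\setminus X$. For a vector $z$, write $z(X)=\sum_{j\in X}z(j)$. List the members of $X$ from last to first as $\ell_0,\ell_1,\dots$, so that exactly $j$ members of $X$ come after $\ell_j$. Put
\[
\nu_p=k-|Y\setminus A(p)|.
\]
We use three facts.
\begin{enumerate}[label=(F\arabic*),topsep=2pt]
\item Every view of $i$ contains $L_i$, because the agents after $i$ have height at most $h_i$.
\item If $p$ is exempt, then $\rho_p(X)=\nu_p^+$, by \eqref{eq:enough}.
\item If $i\in X$ or $z^V_{i,p}(i)=0$, then $z^V_{i,p}(X)\ge\nu_p^+$. Indeed, the demand has total weight $k$. It puts weight at most $1$ on each non-author of $p$, and no weight on $A(p)\setminus\{i\}$.
\end{enumerate}
Let $Q$ be the set of exempt submissions $q$ with $A(q)\subseteq Y$ and $\nu_q\ge1$. We will see that these are the only submissions whose own demands may fail to cover $\rho_q(X)$. Steps~1 and~2 identify weight in $X$ that the other submissions can spare. Steps~3 and~4 show that it is enough for $Q$.

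\paragraph{Step 1: Spare weight.}
Consider $\ell=\ell_j$, a submission $p\in P_\ell$, and a view $V$ of $\ell$. Let $B=B_{\ell,p}(V)$ and $T=L_\ell\setminus A(p)$. Let $\tau$ consist of the best $\min\{k,|T|\}$ members of $T$ under $\sigma_{\ell,p}$. Note that $T\subseteq V\setminus A(p)$ by (F1), and that $|T\cap X|\le j$.

We define a set $C=C_{\ell,p}(V)$. If $|B|<k$, let $C=\emptyset$. If $|B|=k$, let $C$ be any subset of $(\tau\cap Y)\setminus B$ with
\begin{equation}\label{eq:C}
|C|=\min\Big\{\big|(\tau\cap Y)\setminus B\big|,\ \big(k-j-|B\cap Y|\big)^+\Big\}.
\end{equation}

\begin{proposition}\label{prop:spare}
We have $z^V_{\ell,p}(X)-|C|\ge0$. If $p$ is exempt or $\ell=f(p)$, then $z^V_{\ell,p}(X)-|C|\ge\rho_p(X)$.
\end{proposition}

\begin{proof}
Suppose that $|B|<k$. Then $T\subseteq B$, so $p$ is exempt if $\ell=f(p)$. Both claims follow from (F2) and (F3).

Suppose that $|B|=k$, so that $z^V_{\ell,p}$ is the indicator vector of $B$. The set $(B\cap X)\setminus T$ has at least $(k-|B\cap Y|-j)^+\ge|C|$ members. Form $B'$ from $B$ by removing $|C|$ of them and adding $C$. Then $B'$ is a $k$-subset of $N\setminus A(p)$, and
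\[
|B'\cap X|=z^V_{\ell,p}(X)-|C|.
\]
This proves the first claim. For the second, it suffices to show that $B'$ is safe, which is clear if $p$ is exempt.

If $p$ is not exempt and $\ell=f(p)$, then $\tau=\tau_p$. We added only members of $\tau$ and removed none, so $B'\setminus\tau\subseteq B$ and $\tau\setminus B'\subseteq (V\setminus A(p))\setminus B$. Since $B$ consists of the $k$ best members of $V\setminus A(p)$, the set $B'$ beats $\tau_p$ and is safe.
\end{proof}

\paragraph{Step 2: Submissions outside $Q$.}
Let
\[
s_j=\sum_{p\in P_{\ell_j}}\E_{V\sim\lambda_{\ell_j}}\big|C_{\ell_j,p}(V)\big|.
\]
For each request $(i,p)$, consider the quantity $z_{i,p}(X)$, reduced by $\E|C_{i,p}(V)|$ if $i\in X$. These quantities are nonnegative by Proposition~\ref{prop:spare}. For every $p\notin Q$, at least one request for $p$ has a quantity of at least $\rho_p(X)$:
\begin{itemize}[noitemsep,topsep=2pt]
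\item If $p$ is not exempt and $f(p)\in Y$, use the leader's request. By (F1), it always selects a $k$-set that beats $\tau_p$.
\item If $p$ is not exempt and $f(p)\in X$, use the leader's request and Proposition~\ref{prop:spare}.
\item If $p$ is exempt and has an author in $X$, use that author's request and Proposition~\ref{prop:spare}.
\item Otherwise $p$ is exempt and $\nu_p\le0$, so $\rho_p(X)=0$.
\end{itemize}
The authors of submissions in $Q$ lie in $Y$, so their requests are not reduced. Every load is at most $kM$, and hence
\[
kM|X|\ \ge\ \sum_{p\notin Q}\rho_p(X)+\sum_{q\in Q}\sum_{u\in A(q)}z_{u,q}(X)+\sum_j s_j .
\]
By (F2), it remains to prove that
\begin{equation}\label{eq:goal}
\sum_{q\in Q}\Big(\nu_q-\sum_{u\in A(q)}z_{u,q}(X)\Big)\le\sum_j s_j .
\end{equation}

\paragraph{Step 3: What reciprocity supplies.}
Fix $q\in Q$. Since $A(q)\subseteq Y$, condition \eqref{eq:enough} gives $|X|\ge\nu_q$, so the agents $\ell_0,\dots,\ell_{\nu_q-1}$ exist. For $u\in A(q)$ and $0\le j<\nu_q$, put
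\[
g_{uj}=\begin{cases}1&\text{if $\ell_j$ comes after $u$,}\\ y_{u\ell_j}&\text{otherwise.}\end{cases}
\]
We claim that $z^V_{u,q}(X)\ge\sum_{j<\nu_q}g_{uj}$ for every view $V$ of $u$. If $z^V_{u,q}(u)=0$, this follows from (F3), as each $g_{uj}\le1$. Otherwise the request selects all of $V\setminus A(q)$, and $\theta=1$. So it puts weight $1$ on $\ell_j$ if $\ell_j\in V$, and weight $y_{u\ell_j}$ if $\ell_j\notin V$. By (F1), this weight is at least $g_{uj}$, which proves the claim.

Taking expectations and summing over the authors of $q$ gives
\[
\nu_q-\sum_{u\in A(q)}z_{u,q}(X)\ \le\ \sum_{j<\nu_q}\Big(1-\sum_{u\in A(q)}g_{uj}\Big).
\]
The $j$-th term on the right is at most $0$ if $\ell_j$ comes after some author of $q$. Define
\[
Q_j=\{q\in Q:\ \nu_q>j\text{ and $\ell_j$ comes before every author of $q$}\}.
\]
Then \eqref{eq:goal} follows once we show, for every $j$, that
\begin{equation}\label{eq:goalj}
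\sum_{q\in Q_j}\Big(1-\sum_{u\in A(q)}y_{u\ell_j}\Big)\le s_j .
\end{equation}

\paragraph{Step 4: The spare weight supplies the rest.}
Fix $j$ and write $\ell=\ell_j$.

\begin{proposition}\label{prop:hit}
Let $q\in Q_j$, let $p\in P_\ell$ satisfy $A(q)\not\subseteq A(p)$, and let $V$ be a view of $\ell$. Then $B_{\ell,p}(V)\cup C_{\ell,p}(V)$ contains an author of $q$.
\end{proposition}

\begin{proof}
We use the notation of Step~1. The nonempty set $A(q)\setminus A(p)$ lies in $T\cap Y$. If $|B|<k$, then $T\subseteq B$ and we are done. So assume that $|B|=k$. Since $|Y\setminus A(q)|=k-\nu_q<k-j$, any $k-j$ members of $Y$ include an author of $q$.

If the minimum in \eqref{eq:C} is attained by its second argument, then $B\cup C$ has at least $k-j$ members in $Y$, and we are done. Otherwise $B\cup C\supseteq\tau\cap Y$. If $\tau=T$, this set contains $A(q)\setminus A(p)$. If $\tau\ne T$, then $|\tau|=k$ and $|\tau\cap X|\le j$, so again $B\cup C$ has at least $k-j$ members in $Y$.
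\end{proof}

For $u\in Y$, let
\[
\gamma_u=\sum_{p\in P_\ell}\ \Pr_{V\sim\lambda_\ell}\big[u\in C_{\ell,p}(V)\big],
\qquad\text{so that}\qquad
\sum_{u\in Y}\gamma_u=s_j .
\]
A request never selects an author of its submission, so \eqref{eq:y} gives
\[
\sum_{p\in P_\ell}\ \Pr_{V\sim\lambda_\ell}\big[u\in B_{\ell,p}(V)\big]=\mu_{\ell u}\,y_{u\ell}.
\]

Fix $q\in Q_j$, and let $w_q$ be the number of $p\in P_\ell$ with $A(q)\not\subseteq A(p)$. Summing Proposition~\ref{prop:hit} over these submissions and taking expectations, we get
\[
w_q\le\sum_{u\in A(q)}\big(\mu_{\ell u}\,y_{u\ell}+\gamma_u\big).
\]
For each $u\in A(q)$, every member of $P_\ell\setminus P_u$ is counted in $w_q$, so $w_q\ge\mu_{\ell u}$. Also $\mu_{\ell u}\ge1$, because $q\in P_u\setminus P_\ell$. Dividing by $w_q$ therefore yields
\[
1-\sum_{u\in A(q)}y_{u\ell}\ \le\ \sum_{u\in A(q)}\frac{\gamma_u}{\mu_{\ell u}}.
\]

Finally, sum this over $q\in Q_j$. No member of $Q_j$ has $\ell$ as an author, so each $u\in Y$ is an author of at most $|P_u\setminus P_\ell|=\mu_{\ell u}$ of them. The right-hand sides thus add up to at most $\sum_{u\in Y}\gamma_u=s_j$. This proves \eqref{eq:goalj}, and with it the lemma. \qed

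\section{Proof of Lemma~\ref{lem:hall}}

We use Edmonds' matroid intersection theorem~\cite{Edm}: for two matroids on a finite set $E$ with rank functions $r_1$ and $r_2$, the maximum size of a common independent set is
\[
\min_{F\subseteq E}\big(r_1(E\setminus F)+r_2(F)\big).
\]

Let $E=P\times N$. The first matroid is the direct sum of the given matroids. The second is the partition matroid that allows at most $c$ pairs for each agent. Given $F\subseteq E$, let $X$ be the set of agents that occur in at least $c$ pairs of $F$, and let $F'=F\cap(P\times(N\setminus X))$. Then $r_2(F)=c|X|+|F'|$. Since $P\times(N\setminus X)\subseteq(E\setminus F)\cup F'$, we have
\[
r_1(E\setminus F)+|F'|\ \ge\ r_1\big(P\times(N\setminus X)\big)=\sum_{p\in P}\big(k-\rho_p(X)\big).
\]
Hence
\[
r_1(E\setminus F)+r_2(F)\ \ge\ k|P|-\sum_{p\in P}\rho_p(X)+c|X|\ \ge\ k|P|.
\]
So there is a common independent set of size $k|P|$. It consists of one basis for each submission and uses each agent at most $c$ times. \qed

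\end{document}
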